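\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ques}[theorem]{Question}

\title{A Short Proof that Sparse Graphs Partition into\\ Two Forests with Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yancey proved that if $d_2 \geq 2d_1+2$, then a loopless multigraph whose subgraphs all satisfy
$$ e(H) < \left(2 - \frac{d_2+2}{(d_1+2)(d_2+1)}\right)n(H) + \frac{1}{d_2+1} $$
can be split into two induced forests with maximum degrees at most $d_1$ and $d_2$.
We give a short, self-contained proof of this theorem, including its bound for critical multigraphs and its polynomial-time algorithm.
A stronger gap lemma leaves only one reducible configuration, and no charge has to be moved unless $d_1=1$.
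\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper may have parallel edges but no loops, and two parallel edges form a cycle.
We write $n(G)$ and $e(G)$ for the numbers of vertices and edges of $G$.
Let $\Delta_d$ be the class of graphs with maximum degree at most $d$, and let $F_d$ be the class of forests in $\Delta_d$.
Given classes $\mathcal{G}_1$ and $\mathcal{G}_2$, a $(\mathcal{G}_1,\mathcal{G}_2)$-\emph{coloring} of $G$ is a partition $V(G)=V_1\cup V_2$ with $G[V_1]\in\mathcal{G}_1$ and $G[V_2]\in\mathcal{G}_2$.
A graph is $(\mathcal{G}_1,\mathcal{G}_2)$-\emph{critical} if it is a minimal graph, under taking subgraphs, with no such coloring.
Throughout, $d_1$ and $d_2$ are nonnegative integers, and
$$ \alpha=\frac{d_2+2}{(d_1+2)(d_2+1)}, \qquad \beta=\frac{1}{d_2+1}. $$

Lov\'asz \cite{Lovasz} showed that maximum degree at most $d_1+d_2+1$ guarantees a $(\Delta_{d_1},\Delta_{d_2})$-coloring.
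For $d_2$ large compared with $d_1$, the best possible condition on edge density is also known.

\begin{theorem}[Borodin and Kostochka \cite{BK}]\label{thm:BK}
Let $d_2\geq 2d_1+2$.
A simple graph has a $(\Delta_{d_1},\Delta_{d_2})$-coloring if each of its subgraphs $H$ satisfies
\begin{equation}\label{eq:sparse}
e(H)<(2-\alpha)\,n(H)+\beta .
\end{equation}
Infinitely many $(\Delta_{d_1},\Delta_{d_2})$-critical graphs $G$ have $e(G)=(2-\alpha)\,n(G)+\beta$.
\end{theorem}

Dross, Montassier, and Pinlou \cite{DMP} obtained $(F_0,F_{d_2})$-colorings under a more restrictive density condition.
Chen, Yu, and Wang \cite{CYW} showed that \eqref{eq:sparse} suffices for these colorings, and Chen, Raspaud, and Yu \cite{CRY} did the same for $(F_1,F_4)$-colorings.
Yancey then settled the whole range.

\begin{theorem}[Yancey \cite{Yancey}]\label{thm:main}
Let $d_2\geq 2d_1+2$.
Every $(F_{d_1},F_{d_2})$-critical loopless multigraph $G$ satisfies
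$$ e(G)\geq (2-\alpha)\,n(G)+\beta. $$
Furthermore, there is a polynomial-time algorithm that finds an $(F_{d_1},F_{d_2})$-coloring of any loopless multigraph whose subgraphs all satisfy \eqref{eq:sparse}.
\end{theorem}

Since then, Choi, Kostochka, and Yancey \cite{CKY} have found sharp bounds when only one of the two forests is restricted.
Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok \cite{mad} gave a short proof that maximum average degree is partitionable.
Their theorem yields $(F_{d_1},F_{d_2})$-colorings of simple graphs when the edge density of every subgraph is below $2-\frac1{d_1+2}-\frac1{d_2+2}$.
In our range this is less than $2-\alpha$, so it does not give Theorem \ref{thm:main}.

Our contribution is a shorter proof of Theorem \ref{thm:main}.
The proof in \cite{Yancey} uses the potential method.
Its gap lemma shows that nonempty proper vertex sets of a minimal counterexample have potential above $\alpha-\beta$.
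Five reducibility lemmas follow, then a discharging argument with separate estimates for $d_1=0,1,2,3$ and $d_1\geq4$, and finally an algorithm with seven cases.
We raise the gap to $1-\alpha$.
After that, one greedy step removes the vertices of small degree, and a degree count finishes the proof, with one additional paragraph for $d_1=1$.
The induction is itself the algorithm.
It takes $O(n^4\log n)$ time, compared with $O(n^5\log n)$ in \cite{Yancey}.

Several ingredients come from earlier work.
The potential goes back to \cite{BK}, and we use it with vertex capacities as in \cite{KXZ,Yancey}.
Coloring a set of minimum potential first, and allowing one monochromatic edge to leave it, is the method of Yancey's gap lemma; see also \cite{KXZ}.
Cranston and Yancey \cite{CY21} proved a ``strong gap lemma'' for another coloring problem by modifying such a set before coloring it.
Giving a vertex the color that is rarer among its neighbors is the step behind \cite{Lovasz}.
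It appears in \cite{Yancey} as well, together with the observation that a capacity larger than the degree costs nothing to respect.
What is new here is the argument that reaches $1-\alpha$ (Lemma \ref{lem:gap}), and the single reduction and count that it makes possible.
No earlier coloring result is used in the proof.

Section \ref{sec:prelim} reduces the first half of Theorem \ref{thm:main} to a statement about graphs with capacities.
That statement is proved in Sections \ref{sec:gap}, \ref{sec:reducible}, and \ref{sec:discharging}.
Section \ref{sec:algorithm} bounds the running time, and Section \ref{sec:question} comments on the hypothesis $d_2\geq 2d_1+2$.

\section{Technical Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $d_2\geq 2d_1+2$.
The degree $d(v)$ counts edges with multiplicity, while neighbors are counted without multiplicity.
We write $e(A)$ for the number of edges inside a vertex set $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$.

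A \emph{weighted graph} is a graph in which each vertex $v$ has two \emph{capacities} $c_i(v)\in\{0,1,\ldots,d_i+1\}$, for $i=1,2$.
Induced subgraphs inherit these capacities.
A \emph{desired coloring} is a partition $V=V_1\cup V_2$ of the vertex set such that each $G[V_i]$ is a forest in which every vertex $v$ has degree less than $c_i(v)$.
In particular, $c_i(v)=0$ keeps $v$ out of $V_i$.
A vertex $v\in V_i$ \emph{has room} if its degree in $G[V_i]$ is less than $c_i(v)-1$, so that it can accept one more edge of its own color.

The \emph{potentials} of a vertex and of a set $A\subseteq V$ are
$$ \rho(v)=\alpha c_1(v)+\beta c_2(v)-\beta, \qquad \rho(A)=\sum_{v\in A}\rho(v)-e(A). $$
A weighted graph is \emph{sparse} if $\rho(A)>-\beta$ for every $A\subseteq V$.

\begin{theorem}\label{thm:weighted}
Every sparse weighted graph has a desired coloring.
\end{theorem}

\subsection{Arithmetic and Constructions}

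\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item[(a)] $\alpha\geq 2\beta$.
\item[(b)] $\alpha(d_1+1)=1-\alpha+\beta$ and $\beta(d_2+1)=1$. Hence $\rho(v)\leq 2-\alpha$, with equality when both capacities of $v$ are maximum.
\item[(c)] $2\alpha+(2d_1-1)\beta\leq 1$. Hence $2\alpha\leq 1+\beta$, and $2\alpha+\beta\leq 1$ when $d_1\geq1$.
\end{enumerate}
\end{fact}
\begin{proof}
We have $(d_1+2)\alpha=(d_2+2)\beta=1+\beta$.
This gives (b), and it gives (a) because $d_2+2\geq 2(d_1+2)$.
For (c), apply (a) to the last term of $1=2\alpha-\beta+d_1\alpha$.
\end{proof}

When all capacities are maximum, the desired colorings are the $(F_{d_1},F_{d_2})$-colorings, and being sparse means that all subgraphs satisfy \eqref{eq:sparse}.

We change capacities by two operations.
To \emph{ban} color $i$ at $v$ is to set $c_i(v)$ to $0$.
To \emph{lower} color $i$ at $v$ is to decrease $c_i(v)$ by one, unless it is already $0$.
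If $v$ receives color $i$ after that color has been lowered, then $v$ has room with respect to its original capacity.
By Fact \ref{fact}(b), an operation decreases $\rho(v)$ by at most its \emph{price}, which is given in the following table.
Every price is at most $1$.
$$
\begin{array}{c|cc}
 & \text{color }1 & \text{color }2\\ \hline
\text{lower} & \alpha & \beta\\
\text{ban} & 1-\alpha+\beta & 1
\end{array}
$$

Now let $V=S\cup T$ be a partition, and call the edges between $S$ and $T$ \emph{crossing}.
We \emph{pass} a desired coloring of $G[S]$ to $T$ as follows.
For each crossing edge $zx$ with $z\in S$, we ban the color of $z$ at $x$.
As an exception, we may \emph{relax} at most one crossing edge $zx$ whose end $z$ has room; for this edge we only lower the color of $z$ at $x$.
A crossing edge \emph{saves} $1$ minus the price of its operation.

\begin{lemma}\label{lem:pass}
Pass a desired coloring of $G[S]$ to $T$.
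Let $\sigma$ be the total amount saved, and let $\rho^*$ be the new potential on $T$.
Any desired coloring of $G[T]$ with the new capacities completes a desired coloring of $G$.
Moreover,
$$ \rho^*(B)\geq \rho(S\cup B)-\rho(S) \ \text{ for all } B\subseteq T, \qquad \rho^*(T)\geq \rho(V)-\rho(S)+\sigma. $$
\end{lemma}
\begin{proof}
Only the relaxed edge can be both crossing and monochromatic, and in that case both of its ends have room.
It lies on no monochromatic cycle, because a cycle has an even number of crossing edges.
The operations performed in $B$ have total price at most $e(S,B)$, and for $B=T$ the total is $e(S,T)-\sigma$.
Both inequalities now follow from $\rho(B)-e(S,B)=\rho(S\cup B)-\rho(S)$.
\end{proof}

\begin{proof}[Proof of the first half of Theorem \ref{thm:main}, assuming Theorem \ref{thm:weighted}]
Give the critical graph $G$ maximum capacities, and let $S$ minimize $\rho$ over all subsets of $V$.
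Since $G$ has no desired coloring, $\rho(S)\leq-\beta$.
If $S\neq V$, then $G[S]$ has a desired coloring by criticality, and we pass it to $T=V\setminus S$.
By Lemma \ref{lem:pass} and the choice of $S$, all subsets of $T$ then have nonnegative potential.
So Theorem \ref{thm:weighted} completes a desired coloring of $G$, a contradiction.
Therefore $S=V$, and $(2-\alpha)n(G)-e(G)\leq-\beta$.
\end{proof}

\subsection{Opening Statements of the Proof}

We prove Theorem \ref{thm:weighted} by induction on the number of vertices.
A single vertex with $\rho(v)>-\beta$ has a positive capacity, so it can be colored.
In the next three sections, $G$ is a sparse weighted graph whose vertex set $V$ has at least two elements, and the theorem holds for all weighted graphs with fewer vertices.

\section{Gap Lemma}\label{sec:gap}

\begin{lemma}\label{lem:gap}
If some nonempty proper subset of $V$ has potential at most $1-\alpha$, then $G$ has a desired coloring.
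\end{lemma}
\begin{proof}
Among the nonempty proper subsets of $V$, let $S$ have minimum potential.
Put $m=\rho(S)$ and $T=V\setminus S$, so that $-\beta<m\leq 1-\alpha$.
We may assume that there is a crossing edge, as otherwise induction colors the two sides separately.
The minimality of $m$ has two consequences.
\begin{enumerate}
\item[(i)] After operations on $S$ of total price less than $m+\beta$, the graph $G[S]$ is still sparse, so it can be colored by induction.
\item[(ii)] It suffices to pass a desired coloring of $G[S]$ to $T$ while saving at least $m$. Indeed, Lemma \ref{lem:pass} then gives $\rho^*(B)\geq0$ for $B\subsetneq T$ and $\rho^*(T)\geq\rho(V)>-\beta$, so induction colors $G[T]$.
\end{enumerate}
Let $k$ be the least nonnegative integer with $m\leq k(\alpha-\beta)$.

\textbf{Case 1:} there are at least $k$ crossing edges.
Choose $k$ of them, lower color $2$ at their ends in $S$, and color $G[S]$.
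This is allowed by (i): the inequality $k\beta<m+\beta$ is clear if $k=0$, and otherwise $(k-1)\beta\leq(k-1)(\alpha-\beta)<m$.
If one of these ends receives color $2$, then it has room, and relaxing its edge saves $1-\beta\geq m$.
If not, each chosen edge bans color $1$, and together they save $k(\alpha-\beta)\geq m$.

\textbf{Case 2:} $m>\alpha$.
Choose a crossing edge $zx$ with $z\in S$, lower both colors at $z$, and color $G[S]$ using (i).
Then $z$ has room, and relaxing $zx$ saves at least $1-\alpha\geq m$.

\textbf{Case 3:} neither case above applies.
Here $m\leq\alpha\leq2(\alpha-\beta)$, so $k\leq2$.
Hence $k=2$ and there is exactly one crossing edge $zx$, with $z\in S$.
This time we color $T$ first.
From $\alpha-\beta<m\leq1-\alpha$ we get $2\alpha<1+\beta=(d_1+2)\alpha$, so $d_1\geq1$.
By Fact \ref{fact}(c), each $B\subseteq T$ containing $x$ satisfies
$$ \rho(B)=\rho(S\cup B)-m+1>1-\alpha-\beta\geq\alpha. $$
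So $G[T]$ remains sparse when both colors are lowered at $x$, and induction colors it so that $x$ has room.
Pass this coloring to $S$, relaxing $zx$.
The one resulting operation has price at most $\alpha<m+\beta$, so (i) and Lemma \ref{lem:pass} complete the coloring.
\end{proof}

From now on we may assume that
\begin{equation}\label{eq:gap}
\rho(A)>1-\alpha \qquad\text{whenever } \emptyset\neq A\subsetneq V.
\end{equation}

\section{The Reducible Configuration}\label{sec:reducible}

We call a vertex $v$
\begin{itemize}
\item \emph{light} if $d(v)<\min\{c_1(v),2\}+\min\{c_2(v),2\}$;
\item \emph{crowded} if $d(v)\geq c_2(v)$;
\item \emph{reducible} if it is light, and it has degree at most $2$ or fewer than $2d_1$ crowded neighbors.
\end{itemize}
A light vertex has degree at most $3$, and it can have degree $3$ only if $d_1\geq1$.
For $d_1\geq2$, every light vertex is reducible.

\begin{lemma}\label{lem:reducible}
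If $G$ has a reducible vertex $u$, then $G$ has a desired coloring.
\end{lemma}
\begin{proof}
Choose integers $0\leq t_i\leq\min\{c_i(u),2\}$ with $t_1+t_2=d(u)+1$.
Form $G'$ from $G-u$ as follows.
If $t_1=2$, lower color $1$ at each neighbor of $u$.
If $t_2=2$, lower color $2$ at each neighbor of $u$ that is crowded in $G$.

Any desired coloring $V_1\cup V_2$ of $G'$ extends to $G$.
Indeed, for some $i$ there are fewer than $t_i$ edges from $u$ to $V_i$, and we give $u$ color $i$.
This respects the capacity of $u$ and creates at most one monochromatic edge, hence no monochromatic cycle.
If it creates such an edge $ux$, then $t_i=2$.
So either color $i$ was lowered at $x$, or $i=2$ and $d(x)<c_2(x)$.
In both cases the capacity of $x$ is respected.

By induction, it remains to show that $G'$ is sparse.
Let $A\subseteq V\setminus\{u\}$ be nonempty, and let $p$ be the total price of the operations performed in $A$.
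We need $\rho(A)>p-\beta$, where $\rho$ is the potential in $G$.

If $d(u)\leq2$, then at most one $t_i$ equals $2$.
So either $p\leq2\beta\leq\alpha$, or $t_1=2$ and $p\leq2\alpha\leq\alpha c_1(u)$.
In both cases $p\leq\alpha(d_1+1)=1-\alpha+\beta$, and \eqref{eq:gap} suffices.

If $d(u)=3$, then $d_1\geq1$, so $2\alpha+\beta\leq1$.
Let $j=e(\{u\},A)$.
Since $\rho(u)\leq2-\alpha$, we have
$$ \rho(A)\geq\rho(A\cup\{u\})+j-2+\alpha. $$
\begin{itemize}
\item If $j\leq1$, then $p\leq\alpha+\beta\leq1-\alpha<\rho(A)$ by \eqref{eq:gap}.
\item If $j=2$, then $A\cup\{u\}$ misses a neighbor of $u$. Applying \eqref{eq:gap} to this set gives $\rho(A)>1$, while $p\leq2\alpha+2\beta\leq1+\beta$.
\item If $j=3$, then $\rho(A)>1+\alpha-\beta$ because $G$ is sparse. As $u$ is reducible, Fact \ref{fact}(c) gives $p\leq3\alpha+(2d_1-1)\beta\leq1+\alpha$. \qedhere
\end{itemize}
\end{proof}

\section{Discharging}\label{sec:discharging}

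Give each vertex the \emph{charge} $ch(v)=\rho(v)-d(v)/2$.
The charges sum to $\rho(V)>-\beta$.

\begin{lemma}\label{lem:count}
$G$ has a reducible vertex.
\end{lemma}
\begin{proof}
By Fact \ref{fact}, every vertex satisfies
$$ \alpha c_1(v)\leq\tfrac12\min\{c_1(v),2\}+\tfrac{\beta}{2} \qquad\text{and}\qquad \beta c_2(v)\leq\tfrac12\min\{c_2(v),2\}. $$
(For capacity $1$, use $2\alpha\leq1+\beta$ and $\beta\leq\frac12$; for larger capacities, the left sides are at most $1$.)
Hence a vertex that is not light has charge at most $-\beta/2$.
Since $|V|\geq2$, some vertex is light.
Suppose that none is reducible.
Then every light vertex has degree $3$ and at least $2d_1$ crowded neighbors, which forces $d_1=1$.

Put $\varepsilon=\frac12-\alpha$, so that $\varepsilon\geq\beta/2$ by Fact \ref{fact}(c).
A light vertex has charge at most $2-\alpha-\frac32=\varepsilon$.
We claim that a crowded vertex $v$ has $\rho(v)\leq\alpha d(v)$.
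If $d(v)\geq3$, this holds because
$$ \rho(v)\leq2\alpha+(d(v)-1)\beta\leq2\alpha+2(d(v)-2)\beta\leq\alpha d(v). $$
If $d(v)\leq2$, then $v$ is not light and both its capacities are at most $2$, so $c_1(v)+c_2(v)\leq d(v)$ and the claim again holds.
Thus $ch(v)\leq-\varepsilon d(v)$.
Also $d(v)\geq2$, since \eqref{eq:gap} gives $\rho(v)>1-\alpha>\alpha$.
Now let each light vertex that is not crowded send charge $\varepsilon/2$ to each of two crowded neighbors.
A crowded vertex $v$ ends with at most $-\varepsilon d(v)/2\leq-\beta/2$, and every other vertex ends with at most $0$.
There are at least two crowded vertices, so $\rho(V)\leq-\beta$, a contradiction.
\end{proof}

Lemmas \ref{lem:gap}, \ref{lem:reducible}, and \ref{lem:count} complete the induction.
This proves Theorem \ref{thm:weighted}, and with it the first half of Theorem \ref{thm:main}.

\section{Algorithm}\label{sec:algorithm}

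The second half of Theorem \ref{thm:main} is the case of maximum capacities in the next theorem.
We use the result of Sleator and Tarjan \cite{ST} that a minimum $s$--$t$ cut in a network with $N$ nodes and $M$ edges can be found in $O(NM\log N)$ time.
Minimizing a potential by a cut computation is standard; see \cite{CY20}.

\begin{theorem}\label{thm:algorithm}
A desired coloring of a sparse weighted graph on $n$ vertices can be found in $O(n^4\log n)$ time.
\end{theorem}
\begin{proof}
Color a single vertex directly.
Otherwise, find a nonempty proper subset of minimum potential.
If its potential is at most $1-\alpha$, follow the proof of Lemma \ref{lem:gap}, which makes one recursive call on each side of the partition.
If not, find a reducible vertex $u$ and follow the proof of Lemma \ref{lem:reducible}, which makes one recursive call on $V\setminus\{u\}$.
In total there are at most $2n-1$ calls.
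A sparse graph has $O(n)$ edges, so each call takes $O(n)$ time apart from the minimization.

For the minimization, observe that
$$ \rho(A)=\sum_{v\in A}ch(v)+\tfrac12\, e(A,V\setminus A). $$
Give each edge of $G$ weight $\frac12$, and add nodes $s$ and $t$.
Join $v$ to $t$ with weight $ch(v)$ if $ch(v)>0$, and to $s$ with weight $-ch(v)$ if $ch(v)<0$.
The weight of the cut with source side $A\cup\{s\}$ is $\rho(A)$ plus a constant.
By merging a vertex $x$ with $s$ and another vertex $y$ with $t$, we minimize $\rho$ over the sets that contain $x$ but not $y$.
It is enough to try the $2(n-1)$ ordered pairs $(x,y)$ that include one fixed vertex.
So each call takes $O(n^3\log n)$ time.
\end{proof}

\section{An Open Question}\label{sec:question}

The hypothesis $d_2\geq2d_1+2$ enters our proof through the inequality $\alpha\geq2\beta$.
Its role is clearest in Case 1 of Lemma \ref{lem:gap}, where lowering color $2$ at one end of a crossing edge costs $\beta$ and may save only $\alpha-\beta$ at the other end.
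When $\alpha<2\beta$, this saving no longer covers the cost.
Our argument therefore does not answer the following question; see \cite{KXZ} for partial progress on $(d_1,d_2)=(1,3)$.

\begin{ques}[Yancey \cite{Yancey}]
Suppose $d_1+2\leq d_2\leq2d_1+1$.
Must every $(\Delta_{d_1},\Delta_{d_2})$-critical graph $G$ satisfy $e(G)\geq(2-\alpha)\,n(G)+\beta$?
\end{ques}

\end{document}
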